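\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\bar}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Finite set-homogeneous digraphs]{A short classification of finite set-homogeneous directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray, Macpherson, Praeger and Royle determined the finite directed graphs in which isomorphic induced subdigraphs always lie in one orbit of the automorphism group. We give a short proof of their theorem, using neither a computer nor Lachlan's classification of finite homogeneous digraphs. The main new observation is that the matrix of arcs is normal. We also show that one family, $D_5[K_n]$ for $n\geq2$, must be deleted from their list.
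\end{abstract}

\maketitle

\section{Introduction}

A finite relational structure is \emph{homogeneous} if every isomorphism between induced substructures is the restriction of an automorphism. It is \emph{set-homogeneous} if isomorphic induced substructures lie in the same orbit of its automorphism group. Gardiner \cite{gardiner} found the finite homogeneous graphs, and by work of Ronse \cite{ronse} and Enomoto \cite{enomoto} the two notions agree for finite graphs. For digraphs they differ. Here the homogeneous examples were listed by Lachlan \cite{lachlan}, and the set-homogeneous ones by Gray, Macpherson, Praeger and Royle \cite{gmpr}. Related recent classifications treat vertex-coloured homogeneous oriented graphs \cite{hks} and $k$-set-homogeneous graphs \cite{lyz}.

The only earlier proof known to us of the main theorem of \cite{gmpr} is the original one. It examines the possible out- and in-neighbourhoods of a vertex in a long series of cases, and verifies one example by computer. In this paper most of that analysis is replaced by a lemma on matrices and a change of base vertex. All structures are finite; the separate results of \cite{gmpr} on infinite digraphs are not considered.

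\bigskip\noindent
\textbf{Digraph definitions:}\quad In an \emph{s-digraph}, each pair of distinct vertices $x,y$ is of exactly one of three \emph{kinds}: an \emph{arc} ($x\to y$ or $y\to x$, but not both), an \emph{edge} ($x\sim y$), or a \emph{non-edge} ($x\parallel y$). A \emph{graph} has no arcs, an \emph{a-digraph} has no edges, and a \emph{tournament} has only arcs. Subsets carry the induced structure.

\begin{enumerate}[(a)]
\item The \emph{complement} $\bar M$ is obtained from $M$ by reversing the arcs and exchanging edges with non-edges; this preserves set-homogeneity. To form $U[V]$, replace each vertex of $U$ by a copy of $V$, and relate vertices in different copies as in $U$. Thus $\bar{U[V]}=\bar U[\bar V]$.

\item $K_n$ is the complete graph and $C_5$ the pentagon. The graph $K_3\times K_3$ has vertex set $\Z_3^2$, two vertices being joined if they differ in both coordinates.

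\item The directed cycle $D_n$ has vertex set $\Z_n$ and arcs $x\to x+1$. Adding the edges $x\sim x+3$ to $D_6$ and $D_7$ gives $E_6$ and $E_7$. The s-digraph $F_6$ on $\Z_6$ has $x\to x+2$ and $x\sim x+3$.

\item The a-digraph $H_0$ on $\F_3^2\setminus\{0\}$ has $u\to v$ when $\det(u,v)=1$. The s-digraph $H_1$ on $\Z_8$ has $x\to x+1$, $x\to x+3$ and $x\sim x+4$. The s-digraph $H_2$ on $\Z_3\times\{\pm1\}^2$ has edges $(i,a,b)\sim(i,-a,-b)$; it has the arc $(i,a,b)\to(i+1,c,d)$ if $b=c$, and the reverse arc if $b\ne c$. (In \cite{gmpr}, $H_1$ and $H_2$ are given by pictures; see Remark~\ref{pictures}.)

\item Given a skew-symmetric function $\omega:Q\times Q\to\F_3$, define an s-digraph on $Q\times\F_3$ as follows. Each \emph{fibre} $\{u\}\times\F_3$ is a copy of $K_3$. For $x=(u,a)$ and $y=(v,b)$ with $u\neq v$, put $x\to y$, $y\to x$ or $x\parallel y$ according as
\begin{equation}\label{phase}
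\omega(u,v)+b-a
\end{equation}
is $1$, $-1$ or $0$. Taking $|Q|=n\ge2$ and $\omega=0$ gives $J_n$. Taking $Q=\F_3^2$ and $\omega=\det$ gives $H_3$.

\item The classes of finite set-homogeneous graphs, a-digraphs and s-digraphs are denoted by $\mathcal L$, $\mathcal A$ and $\mathcal S$.
\end{enumerate}

\begin{theorem}\label{main}
Let $M$ be a finite s-digraph.
\begin{enumerate}[(i)]
\item $M\in\mathcal L$ if and only if $M$ or $\bar M$ is $C_5$, $K_3\times K_3$ or $K_m[\bar K_n]$, where $m,n\ge1$.
\item $M\in\mathcal A$ if and only if $M$ is $D_4$, $D_5$, $H_0$, $\bar K_n$, $\bar K_n[D_3]$ or $D_3[\bar K_n]$, where $n\geq1$.
\item $M\in\mathcal S$ if and only if $M$ or $\bar M$ is one of
\begin{gather*}
K_n[A],\quad A[K_n]\ (A\not\cong D_5),\quad L,\quad D_3[L],\quad L[D_3],\\
H_1,\quad H_2,\quad H_3,\quad E_6,\quad E_7,\quad F_6,\quad J_{n+1},
\end{gather*}
where $n\geq1$, $L$ is as in (i), and $A$ is as in (ii).
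\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{gmpr}, apart from the condition $A\not\cong D_5$, which is absent there. The condition is necessary.

\begin{example}\label{d5}
For $n\geq2$, the s-digraph $D_5[K_n]$ is not set-homogeneous. Index the copies of $K_n$ by $\Z_5$. Two vertices of copy $0$ with one of copy $2$ form an edge and an isolated vertex, as do two vertices of copy $2$ with one of copy $0$. An automorphism taking the first set to the second would exchange these two copies. But every automorphism permutes the copies by a rotation of $D_5$.
\end{example}

As in \cite{gmpr}, the undirected case is quoted. It is the only classification that we use.

\begin{fact}[\cite{gardiner,ronse,enomoto}]\label{graphs}
Theorem~\ref{main}(i) holds, and every graph in $\mathcal L$ is homogeneous.
\end{fact}

\begin{notation}
Put $\Gamma(x)=\{y:x\to y\}$ and $\Gamma^*(x)=\{y:y\to x\}$. The words \emph{connected} and \emph{component} refer to the arcs alone, with their directions ignored. For a vertex-transitive s-digraph $N$, let $N^+$ and $N^-$ be the isomorphism types of $\Gamma(x)$ and $\Gamma^*(x)$, and let $e_N$ and $f_N$ be the numbers of edges and non-edges at a vertex.

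Call $N$ \emph{listed} if $N$ or $\bar N$ is displayed in Theorem~\ref{main}(iii). Equivalently, $N$ or $\bar N$ appears in Table~\ref{tab}. To see this, substitute for $A$, noting that $\bar K_n[D_3][K_m]$ is the complement of $K_n[D_3[\bar K_m]]$ and that $J_2\cong\bar{E_6}$. The entries with $e_Nf_N=0$ show that the listed a-digraphs are exactly those in Theorem~\ref{main}(ii). In particular, the listed tournaments are $K_1$ and $D_3$.
\end{notation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|l|l|l|}\hline
N&N^+&(e_N,f_N)\\ \hline\hline
L&\varnothing&(e_L,f_L)\\ \hline
L[D_3]&K_1&(3e_L,3f_L)\\
K_n[D_4]&K_1&(4n-4,1)\\
K_n[D_5]&K_1&(5n-5,2)\\
E_6,\ F_6&K_1&(1,2)\\
E_7&K_1&(2,2)\\ \hline
K_n[D_3[\bar K_m]]&\bar K_m&(3m(n-1),m-1)\\
\bar{D_4[K_m]}&\bar K_m&(m,m-1)\\
J_{m+1}&\bar K_m&(2,m)\\
H_1&\bar K_2&(1,2)\\ \hline
D_3[L]\quad(e_Lf_L>0)&L&(e_L,f_L)\\
K_n[H_0]&D_3&(8n-8,1)\\
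H_0[K_m]&D_3[K_m]&(m-1,m)\\
H_2&D_4&(1,2)\\
H_3&H_0&(2,8)\\ \hline
\end{array}
\]
\caption{The listed s-digraphs up to complementation ($L\in\mathcal L$, $n\ge1$, $m\ge2$).}\label{tab}
\end{table}

Section~\ref{examples} shows that the listed s-digraphs are set-homogeneous. The converse is proved by induction. In Section~\ref{reductions} we show that the matrix of arcs is normal, and remove three degenerate cases. Section~\ref{iso} treats the case $\Gamma(\alpha)\cong\Gamma^*(\alpha)$. There a central automorphism of order $2$ or $3$ lets us pass from one neighbourhood to another, much as in the switching of two-graphs \cite{seidel}. Section~\ref{noniso} shows that no other case occurs: by normality, $\Gamma(\alpha)$ and $\Gamma^*(\alpha)$ have the same valencies, and Table~\ref{tab} then leaves only three pairs to exclude.

Several ingredients are borrowed. The induction through neighbourhoods comes from \cite{gardiner,lachlan,gmpr}. The reductions in Section~\ref{reductions}, and the blocks of Lemma~\ref{centre}, are adapted from Lemmas~3.2, 3.3, 4.1 and 4.6 of \cite{gmpr}. Other debts are noted where they arise.

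\section{The examples}\label{examples}

\begin{lemma}\label{small}
Each of $D_3,D_4,D_5,E_6,E_7,F_6,H_0,H_1,H_2$ is set-homogeneous, and $D_3,D_4,H_0$ are homogeneous.
\end{lemma}

\begin{proof}
In each case we check that the automorphism group is transitive on arcs, and that
\begin{itemize}
\item[$(*)$] if $x\to y$, then every vertex is determined by its relations to $x$ and $y$.
\end{itemize}
It follows that every isomorphism whose domain contains an arc extends to an automorphism. Only subsets without arcs then need attention.

In the first six s-digraphs, translations are transitive on arcs, and the kind of $\{x,z\}$ determines $z-x$ up to sign. Two vertices $z\ne z'$ violating $(*)$ would satisfy $2x=z+z'=2y$, but $2x\ne2y$ for an arc. Pairs of the same kind are translates, and the only larger sets without arcs are the translates of $\{0,2,4\}$ in $E_6$ and $E_7$.

In $H_0$ the arcs are the ordered bases of determinant $1$. So $SL(2,3)$ is transitive on them and $(*)$ holds. In each of $D_3,D_4,H_0$, a non-empty set without arcs consists of a vertex, possibly with its unique non-neighbour. Hence these three are homogeneous.

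Each of $H_1,H_2$ is partitioned into classes inducing $\bar K_2[K_2]$ (according to parity, or to the first coordinate), and all pairs between classes are arcs. For $H_1$ use the automorphisms $x\mapsto x+1$ and $x\mapsto3x$. For $H_2$ use $(i,a,b)\mapsto(i+1,a,b)$, the map which negates $b$ when $i=0$ and $a$ when $i=1$, and $(i,a,b)\mapsto(-i,b,-a)$. The first two generate a group transitive on the $24$ arcs which increase $i$ by $1$, and the third exchanges these with the other $24$. In both s-digraphs we obtain an arc-transitive group in which the stabiliser of a class induces all eight automorphisms of that class. This settles the sets without arcs. For $(*)$, call the ends of an edge \emph{mates}; replacing one end of an arc by its mate reverses the arc. The vertices of $\Gamma(x)$, a copy of $\bar K_2$ or $D_4$, have distinct relations to $y$. Hence so do their mates, which form $\Gamma^*(x)$. Finally, the two vertices $z\parallel x$ are mates, joined to $y$ by opposite arcs.
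\end{proof}

\begin{lemma}\label{covers}
The s-digraphs $J_n$ and $H_3$ are set-homogeneous.
\end{lemma}

\begin{proof}
The map $(u,a)\mapsto(u,a+1)$ is an automorphism. For $J_n$, every permutation of $Q$ lifts to an automorphism. For $H_3$, every affine map of determinant $1$ lifts, by means of $(u,a)\mapsto(uT,a)$ for $T\in SL(2,3)$ and $(u,a)\mapsto(u+w,a+\det(u,w))$. In particular, subsets of fibres lie in one orbit if they have equal size.

Let $\theta$ be an isomorphism between subsets meeting at least two fibres. It induces an injective partial map $\theta'$ on $Q$. We first compose $\theta$ with automorphisms so that $\theta'$ becomes the identity on its domain. For $J_n$ this is immediate. For $H_3$, summing \eqref{phase} round a triangle shows that $\theta'$ preserves
\[
c(u,v,w)=\omega(u,v)+\omega(v,w)+\omega(w,u)=\det(v-u,w-u).
\]
We may assume that $\theta'$ fixes two points $u,v$. It then fixes the third point of the line $uv$, if defined there. If its domain has a point $w$ off this line, then since $c(u,v,w)$ is preserved we may assume that $w$ is fixed too. Every $p$ in the domain is now fixed, being determined by $c(u,v,p)$ and $c(u,w,p)$.

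So $\theta$ merely shifts second coordinates. By \eqref{phase}, vertices in different fibres are shifted by the same amount. Hence all are, and $\theta$ extends to an automorphism.
\end{proof}

\begin{proposition}\label{sufficient}
Every listed s-digraph is set-homogeneous.
\end{proposition}

\begin{proof}
By Fact~\ref{graphs} and the two lemmas, it suffices to show that $U[V]$ is set-homogeneous when $U$ is homogeneous, $V$ is set-homogeneous, and no kind of pair occurs in both. By the last condition, an isomorphism between subsets $S,T$ of $U[V]$ induces an isomorphism between their projections to $U$. After applying an automorphism of $U$, we may therefore assume that $S$ and $T$ meet each copy of $V$ in isomorphic sets. Now apply a suitable automorphism of $V$ in each copy.
\end{proof}

\section{Proof of Theorem~\ref{main}: normality and first reductions}\label{reductions}

In Sections~\ref{reductions}--\ref{noniso}, $M\in\mathcal S$ has at least one arc, $G=\Aut(M)$, and $\alpha\in M$. Our inductive hypothesis is:
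\begin{itemize}
\item[(I)] every $N\in\mathcal S$ smaller than $M$ is listed and satisfies $N^+\cong N^-$.
\end{itemize}
We shall use three immediate consequences of set-homogeneity.
\begin{itemize}
\item[(S1)] $G$ is transitive on vertices, on arcs, and on the unordered pairs of each kind. So $k=|\Gamma(x)|=|\Gamma^*(x)|$ is constant, and in a block system no kind of pair occurs both within and between blocks.
\item[(S2)] Every isomorphism between \emph{rigid} subsets (those with no non-trivial automorphism) extends to an element of $G$.
\item[(S3)] $\Gamma(\alpha)$, $\Gamma^*(\alpha)$ and all blocks are set-homogeneous. So is $U$, if $M=U[V]$ and the copies of $V$ are blocks.
\end{itemize}
For (S3), adjoin $\alpha$ to two isomorphic subsets of $\Gamma(\alpha)$ or of $\Gamma^*(\alpha)$; an automorphism matching the enlarged sets must fix $\alpha$. An automorphism matching two non-empty subsets of a block preserves that block. For $U$, lift subsets by taking one vertex from each relevant copy of $V$.

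The next proof is a real version of the standard argument that transitive groups of rank at most five are multiplicity-free (compare \cite{higman}). In the language of \cite{abc}, it shows that $G$ is stratifiable.

\begin{lemma}\label{normal}
\
\begin{enumerate}[(i)]
\item $|\Gamma(x)\cap\Gamma(y)|=|\Gamma^*(x)\cap\Gamma^*(y)|$ for all $x,y\in M$.
\item Any permutation of $M$ commuting with $G$ preserves edges and non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a real matrix indexed by $M$ \emph{invariant} if it commutes with $G$. By (S1), the symmetric invariant matrices form a space of dimension at most $4$. Write $\mathbb R^M=V_0\oplus\dots\oplus V_r$ as an orthogonal sum of irreducible real $G$-modules. Here $V_0$, the space of constants, is the only trivial summand.

Suppose that two summands, say $V_1$ and $V_2$, are isomorphic. Let $T$ be an isomorphism from $V_1$ to $V_2$, extended by zero on the other summands. Then $T+T^{\mathsf T}$ and the $r+1$ orthogonal projections are linearly independent symmetric invariant matrices, so $r=2$. The permutation character is therefore $1+2\chi$ for a character $\chi$. Since character values are algebraic integers, every element of $G$ fixes an odd number of vertices. This is impossible, as the average number of fixed vertices is $1$ and the identity fixes more.

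Thus the $V_i$ are pairwise non-isomorphic, and each is preserved by every invariant matrix. A symmetric invariant matrix is scalar on each $V_i$, because its eigenspaces are submodules. Hence it commutes with every invariant matrix.

In particular, the $(0,1)$-matrix $B$ of the arcs commutes with $B+B^{\mathsf T}$. So $BB^{\mathsf T}=B^{\mathsf T}B$, which is (i). Also, the matrices of the edges and of the non-edges commute with every invariant permutation matrix, which is (ii).
\end{proof}

Call distinct vertices $x,y$ \emph{twins} if $\Gamma(x)=\Gamma(y)$. By Lemma~\ref{normal}(i), this is equivalent to $\Gamma^*(x)=\Gamma^*(y)$.

\begin{lemma}\label{twins}
If $M$ has twins, then $M$ is listed.
\end{lemma}

\begin{proof}
The classes of the relation $\Gamma(x)=\Gamma(y)$ are blocks containing no arcs. After complementing, we may assume that they contain an edge, and hence all edges. If $x\to y$, then there is an arc from every vertex of the class of $x$ to every vertex of the class of $y$. So $M=A[L]$, where $A\in\mathcal A$ and $L\in\mathcal L$ by (S3), and $A$ is listed by (I). If $A\cong D_3$ we are done. Otherwise $A$ has a non-edge, so $L$ is complete by (S1), and $A\not\cong D_5$ by Example~\ref{d5}.
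\end{proof}

\begin{lemma}\label{disconnected}
If $M$ is disconnected and its components are not copies of $D_3$, then $M$ is listed.
\end{lemma}

\begin{proof}
The components are isomorphic blocks. By (S3) and (I) they are listed, so they are not tournaments. After complementing, we may assume that they contain a non-edge. By (S1) all pairs between components are edges, and no pair within a component is. So $M=K_n[A]$ for a listed a-digraph $A$.
\end{proof}

\begin{lemma}\label{one}
If $k=1$, then $M$ is listed.
\end{lemma}

\begin{proof}
Define a permutation $\tau$ by $x\to\tau x$. It commutes with $G$ and preserves arcs, so $\tau\in G$ by Lemma~\ref{normal}(ii). If $M$ is connected, then $G=\langle\tau\rangle$ has $\lfloor|M|/2\rfloor$ orbits on unordered pairs, and these must be of different kinds. So $|M|\le7$, and $M$ or $\bar M$ is $D_3$, $D_4$, $D_5$, $E_6$ or $E_7$.

By Lemma~\ref{disconnected} we may now assume that the components are copies of $D_3$. If only one kind of pair occurs between any two given components, then $M=L[D_3]$ with $L\in\mathcal L$. Otherwise some two are joined by both edges and non-edges, so $G$ is transitive on unordered pairs of components. The nine pairs between two components form three $\tau$-orbits. After complementing, we may thus assume that the edges between any two components form a single $\tau$-orbit, which is a perfect matching. If there are just two components, then $M\cong F_6$.

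Suppose there are more. Write $x\Rightarrow y$ if $\tau x\sim y$; this gives each non-edge a $G$-invariant direction. There is no copy $\{x,y,z\}$ of $K_3$. Indeed, $\{x,y,\tau z\}$ and $\{x,y,\tau^{-1}z\}$ would be isomorphic but in different orbits, since $x,y\Rightarrow\tau z$ while $\tau^{-1}z\Rightarrow x,y$. Hence $W=\{y:y\sim\alpha\}$, which has one vertex in each component not containing $\alpha$, is a tournament under $\Rightarrow$. By (S2), applied to the triples $(\alpha,\tau\alpha,y)$, the group $G_\alpha$ is transitive on $W$. As $|W|\ge2$, this tournament is not a linear order, and so has a cycle $u\Rightarrow v\Rightarrow w\Rightarrow u$. But then $\{\tau^2u,\tau v,w\}$ is a copy of $K_3$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}: case $\Gamma(\alpha)\cong\Gamma^*(\alpha)$}\label{iso}

Put $X=\Gamma(\alpha)$. In this section we make the following assumption, which is preserved by complementation.
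\begin{itemize}
\item[(A)] $M$ is connected and has no twins, $k\geq2$, and $\Gamma(\alpha)\cong\Gamma^*(\alpha)$.
\end{itemize}

\begin{lemma}\label{centre}
There is a central element $\sigma$ of $G$, of order $2$ or $3$, such that
\begin{equation}\label{sigma}
x\to y\iff y\to\sigma x.
\end{equation}
After complementing if necessary, the edges are exactly the pairs $\{x,\sigma x\}$, and $X$ is one of the a-digraphs in Theorem~\ref{main}(ii).
\end{lemma}

\begin{proof}
Some automorphism takes $\Gamma^*(x)$ to $\Gamma(x)$, so $\Gamma(x)=\Gamma^*(\sigma x)$ for some vertex $\sigma x\neq x$. As there are no twins, this defines a permutation $\sigma$ commuting with $G$. It preserves arcs, by two applications of \eqref{sigma}, so $\sigma\in G$ by Lemma~\ref{normal}(ii). Its cycles, which we call \emph{fibres}, form a block system. They contain no arcs, since $G_x$ fixes the fibre of $x$ pointwise and is transitive on the $k\ge2$ vertices of $\Gamma(x)$.

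Suppose $\sigma$ has order at least $4$. Then $\{x,\sigma x\}$ and $\{x,\sigma^2x\}$ lie in different $G$-orbits, so one is an edge and the other a non-edge. By (S1), all pairs between fibres are arcs. Thus, for $y$ outside the fibre of $x$, \eqref{sigma} says that $x\to y$ holds exactly when $\sigma x\to y$ fails. So $x$ and $\sigma^2x$ are twins, contrary to (A).

Hence $\sigma$ has order $2$ or $3$, and the pairs within fibres are the pairs $\{x,\sigma x\}$. They form one orbit, which we may take to be the set of edges (complementation replaces $\sigma$ by $\sigma^{-1}$). If $\alpha\to\sigma x$ then $x\to\alpha$, so $X$ contains no edge. Now apply (S3) and (I).
\end{proof}

For $x,y$ in different fibres, let $s(x,y)$ be $1$, $-1$ or $0$ according as $x\to y$, $y\to x$ or $x\parallel y$. An \emph{induced $2$-path} is a triple $x\to y\to z$ with $x\parallel z$.

\subsection{Fibres of size two}

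\begin{lemma}\label{two}
If $\sigma$ has order $2$, then $M$ is $\bar{H_0}$, $H_1$ or $H_2$.
\end{lemma}

\begin{proof}
Write $-x$ for $\sigma x$. By \eqref{sigma} we have $\Gamma^*(\alpha)=-X$ and
\begin{equation}\label{sign}
s(-x,y)=s(x,-y)=-s(x,y).
\end{equation}
For a vertex $\beta\parallel\alpha$, put $X_\pm=\Gamma(\alpha)\cap\Gamma(\pm\beta)=\{x\in X:s(\beta,x)=\pm1\}$. Both $\{\alpha,\beta\}$ and $\{\alpha,-\beta\}$ are non-edges, so $|X_+|=|X_-|$ by (S1).

\medskip\noindent
\emph{Claim.} If $X\not\cong D_3$, then $X$ is $\bar K_2$ or $D_4$, and for some $\beta\parallel\alpha$ the sets $X_+,X_-$ partition $X$ and contain no arcs.

\medskip\noindent
\emph{Proof of Claim.} Suppose first that $X$ is disconnected, so is $\bar K_n$ or $\bar K_n[D_3]$ with $n\geq2$. As in \cite[Lemma~4.3]{gmpr}, take a component $C$ of $X$. The set $C\cup-(X\setminus C)$ is isomorphic to $X$, so equals $\Gamma(\beta)$ for some $\beta\ne\pm\alpha$. This vertex is joined by an arc to every vertex of $X\cup-X$, so lies outside that set. Thus $\beta\parallel\alpha$, with $X_+=C$ and $X_-=X\setminus C$, whence $n=2$. If $C$ had an arc $x\to y$, then $x$ would have two in-neighbours $\alpha,\beta$ in $\Gamma^*(y)\cong X$, which is impossible. So $X\cong\bar K_2$.

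Now let $X$ be connected, so $X$ is $D_4$, $D_5$, $H_0$ or $D_3[\bar K_n]$ with $n\ge2$. Fix $x_0\in X$. Since $\alpha\in\Gamma^*(x_0)\cong X$, we can choose $\beta\in\Gamma^*(x_0)$ with $\beta\parallel\alpha$. By (S2), some automorphism takes the induced $2$-path $(\alpha,x_0,-\beta)$ to $(\beta,x_0,-\alpha)$. It preserves $\Gamma^*(x_0)$ and exchanges $\alpha$ with $\beta$. Hence $X\not\cong D_5$.

In the other cases, distinct vertices $u,v,w$ of $X$ with $u\parallel v$ satisfy $s(v,w)=\varepsilon s(u,w)$, where $\varepsilon=1$ for $D_3[\bar K_n]$ and $\varepsilon=-1$ for $D_4$ and $H_0$. We deduce that
\[
s(\beta,y)=\varepsilon s(\beta,x)
\]
whenever $x\in X_+\cup X_-$ and $y\in X$ are joined by an arc. Indeed, replacing $\beta$ by $-\beta$, we may assume that $\beta\to x$. Then $\Gamma^*(x)\cong X$ contains $\alpha$, $\beta$ and one of $\pm y$, so $s(\beta,y)=\varepsilon s(\alpha,y)=\varepsilon$.

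As $x_0\in X_+$ and $X$ is connected, $\varepsilon=1$ would give $X_+=X$, contrary to $|X_+|=|X_-|$. So $\varepsilon=-1$, and $X_+,X_-$ is a bipartition of $X$. Since $H_0$ contains a triangle, $X\cong D_4$. This proves the claim.

\medskip
Let $S=X\cup\{\alpha\}$ if $X\cong D_3$, and $S=X\cup\{\alpha,\beta\}$ otherwise. By the claim and the equality $|X_+|=|X_-|$, the isomorphism type of $S$ depends only on that of $X$. Its vertices lie in distinct fibres, and each is on $k$ arcs within $S$. So every vertex of $S\cup-S$ has all its $2k$ arcs within $S\cup-S$, and $M=S\cup-S$ by connectedness. By \eqref{sign}, $M$ is therefore determined by $X$. The three possibilities $X\cong D_3,\bar K_2,D_4$ are realised by $\bar{H_0},H_1,H_2$, with $\sigma$ exchanging the ends of each edge.
\end{proof}

\begin{remark}\label{pictures}
The s-digraphs drawn in \cite[Figure~2]{gmpr} satisfy \eqref{sign} and have the form $S\cup-S$ just described, with $X\cong\bar K_2$ and $X\cong D_4$. So they are our $H_1$ and $H_2$.
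\end{remark}

\subsection{Fibres of size three}

\begin{lemma}\label{three}
If $\sigma$ has order $3$, then $M$ is $J_{k+1}$ or $H_3$.
\end{lemma}

\begin{proof}
Let $x\to y$. By \eqref{sigma}, $y\to\sigma x$. Also $\sigma^2x\parallel y$, since $\sigma^2x\to y$ would give $y\to x$, and $y\to\sigma^2x$ would give $\sigma x\to y$. So both arcs and non-edges occur between these two fibres, and by (S1) the same pattern occurs between any two fibres. Reading $s$ modulo $3$, we obtain
\begin{equation}\label{shift}
s(\sigma x,y)=s(x,y)+1
\end{equation}
for all $x,y$ in different fibres. Thus $X\cup\{\alpha\}$ meets each fibre once, and $M$ is determined by $X$. Now $J_{k+1}$ and $H_3$ satisfy \eqref{shift} with $\sigma(u,a)=(u,a-1)$, and have out-neighbourhoods $\bar K_k$ and $H_0$. It remains to exclude the other possibilities for $X$.

Let $x\to y\to z$ in $X$. Then $\Gamma(y)\cong X$ contains $z\to\sigma\alpha\to\sigma x$, and
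\[
s(\sigma x,z)=1-s(z,x).
\]
Hence $X$ contains a copy of $D_3$ if and only if it contains an induced $2$-path. But $D_4$ and $D_5$ contain only the latter, while $\bar K_n[D_3]$ and $D_3[\bar K_n]$ contain only the former.
\end{proof}

\section{Proof of Theorem~\ref{main}: case $\Gamma(\alpha)\not\cong\Gamma^*(\alpha)$}\label{noniso}

We now drop (A), and show from (I) that this case does not arise.

\begin{lemma}\label{invariants}
Let $X,Y\in\mathcal S$ be non-isomorphic and smaller than $M$, with $X^+\cong Y^+$ and $(e_X,f_X)=(e_Y,f_Y)$. Then $\{X,Y\}$ is $\{E_6,F_6\}$, $\{\bar{E_6},\bar{F_6}\}$ or $\{E_7,\bar{E_7}\}$.
\end{lemma}

\begin{proof}
By (I), $X$ and $Y$ are listed. Also by (I), complementing $N\in\{X,Y\}$ complements $N^+$ and reverses the pair $(e_N,f_N)$. So $N^+$ determines which of the four parts of Table~\ref{tab} contains $N$ or $\bar N$.

In the first part, $K_m[\bar K_n]$ with $m\geq2$ has $(e,f)=((m-1)n,n-1)$, which determines $m,n$ and has $e>f$. The complements have $e<f$. The remaining graphs $K_1$, $C_5$, $K_3\times K_3$ have $e=f=0,2,4$. So $L\in\mathcal L$ is determined by $(e_L,f_L)$.

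In the second part, different rows never give equal or reversed pairs. The family $L[D_3]$ is closed under complementation, and its members are separated by the previous paragraph. In the next two rows, the pair determines $n$ and whether the complement was taken. The last two rows give the stated exceptions.

In the third part we may complement both $X$ and $Y$ to get $X^+\cong\bar K_m$, and for fixed $m$ all the pairs shown are different. In the last part $N^+$ alone determines $N$, unless $N^+\cong D_3$. In that case $N$ is $K_n[H_0]$ or its complement, and the pair determines $N$.
\end{proof}

\begin{proposition}\label{inout}
We have $\Gamma(\alpha)\cong\Gamma^*(\alpha)$.
\end{proposition}

\begin{proof}
Put $X=\Gamma(\alpha)$ and $Y=\Gamma^*(\alpha)$; both lie in $\mathcal S$. As Lachlan observed \cite[Lemma~1.2(4)]{lachlan}, each of $X^-$ and $Y^+$ is isomorphic to $\Gamma(u)\cap\Gamma^*(v)$ for an arc $u\to v$. So $X^+\cong X^-\cong Y^+$ by (I). Summing Lemma~\ref{normal}(i) over ordered edges gives
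\[
|M|\,k\,e_X=\sum_{u\sim v}|\Gamma^*(u)\cap\Gamma^*(v)|=\sum_{u\sim v}|\Gamma(u)\cap\Gamma(v)|=|M|\,k\,e_Y,
\]
and likewise $f_X=f_Y$. Thus, if $X\not\cong Y$, they form one of the pairs in Lemma~\ref{invariants}. We exclude these by a count taken from \cite[Section~5]{gmpr}.

Fix $y\in Y$. The set $\Gamma(y)\cap X$ consists of the out-neighbours of $\alpha$ in $\Gamma(y)\cong X$, so it is a single vertex. The stabiliser $G_{y\alpha}$ fixes this vertex and its unique out-neighbour in $X$. By property $(*)$ in the proof of Lemma~\ref{small}, it fixes $X$ pointwise. So the $k$ triples $(y,\alpha,x)$ with $x\in X$ lie in distinct $G$-orbits. Such a triple is rigid unless $x\to y$. By (S2), each of $y\to x$, $y\sim x$ and $y\parallel x$ therefore holds for at most one $x$. Hence $G$ has at least $k-3$ orbits on triples $(u,v,w)$ with $u\to v\to w\to u$.

Since $G$ is transitive on copies of $D_3$, there are at most three such orbits, so $k\neq7$. Thus $k=6$, and one of $X,Y$ is $F_6$ or $\bar{F_6}$. As $G_\alpha$ is transitive on its vertices, some element of $G$ rotates a copy of $D_3$. So there is only one such orbit, a contradiction.
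\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Part (i) is Fact~\ref{graphs}, and listed s-digraphs are set-homogeneous by Proposition~\ref{sufficient}. Conversely, we show by induction on $|M|$ that each $M\in\mathcal S$ is listed and has $M^+\cong M^-$. If $M$ has no arcs, this follows from (i). Otherwise $M^+\cong M^-$ by Proposition~\ref{inout}. By Lemmas~\ref{twins}--\ref{one}, either $M$ is listed or (A) holds, and in the latter case $M$ is listed by Lemmas~\ref{centre}, \ref{two} and~\ref{three}. This proves (iii). Part (ii) follows, since it names exactly the listed a-digraphs. \qed

\section{Concluding remarks}

Lachlan's classification \cite{lachlan} can be read off from Theorem~\ref{main}. Each of $K_n[D_5]$, $E_6$, $E_7$, $F_6$, $J_n$ and $H_3$ has an edge or a non-edge whose ends no automorphism exchanges, so these and their complements are not homogeneous. The remaining listed s-digraphs are homogeneous, by the arguments of Section~\ref{examples}.

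Lemma~\ref{normal} uses only transitivity on vertices and on the pairs of each kind. It therefore also applies when set-homogeneity is required only for subsets of size at most $t$, for some $t\geq2$, a condition studied for graphs in \cite{lyz}.

\end{document}
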